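\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{framelem}{Frame Lemma}
\newtheorem*{splitlem}{Splitting Lemma}
\newtheorem*{planlem}{Planarity Lemma}
\newtheorem*{ellem}{Ellipse Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cp}{cp}
\newcommand{\pargr}[1]{\par\medskip\noindent\textbf{#1}}

\title{Near-Optimal Adaptive Algorithms for the Nearest and\\
Farthest Point on a Parametric Black-Box Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baran and Demaine showed that the point of a black-box Lipschitz curve nearest
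to a query point can be found, up to additive error $\eps$, with
$O(\OPT\log(\eps^{-1}/\OPT))$ samples. Here $\OPT$ is the fewest samples that
certify an answer, and the distance $\dmin$ to be found must exceed $\eps$.
They asked for an extension to surfaces and for an optimal algorithm for
relative error. We give both. For a Lipschitz map from the unit square to
$\R^d$, a deterministic algorithm finds the point nearest to an arbitrary
closed set, under the same condition, with
\[
\min\bigl\{\OPT/\sqrt{\eps},\ (\OPT/\eps)^{2/3}\bigr\}\cdot\log^{O(1)}(1/\eps)
\]
samples, independently of $d$. The same bound holds for the farthest point.
Up to the polylogarithmic factor, it is optimal for every value of $\OPT$, even
among randomized algorithms. For curves we improve the bound of Baran and
Demaine to $O(\OPT\log(2+\min\{\dmin,1/\OPT\}/\eps))$. For relative error we
obtain $O(\OPT\log(2+1/\eps))$, which matches their lower bound.
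\end{abstract}

\section{Introduction}

A curve or surface is often available only as a procedure that turns a
parameter into a point. If the procedure obeys a known Lipschitz bound, then
finitely many evaluations answer a proximity query approximately. The number
needed depends heavily on the shape, so it is natural to compare an algorithm
with $\OPT$, the size of the smallest set of samples that proves an answer
correct on the given instance.

\pargr{From Curves to Surfaces.}
Baran and Demaine \cite{BD} made this comparison for curves. Their main theorem
is that best-first bisection finds the nearest point with
$O(\OPT\log(\eps^{-1}/\OPT))$ samples whenever the minimum distance exceeds the
tolerance $\eps$. The proof depends on the order of the parameter interval:
two consecutive samples confine the curve between them to an ellipse, and no
other sample matters there. On a surface, a sample far away can carry
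information that the nearby samples lack. Baran and Demaine posed the extension
to two-dimensional surfaces as an open problem.

\pargr{Hard and Easy Instances.}
A grid of $O(\eps^{-2})$ samples solves every instance, and a constant map needs
that many. At the other extreme, four corner samples determine an isometrically
embedded square. Creases lie in between. A few distant samples can certify that
the surface does not dip too far along a crease, while leaving many places on
the crease where the optimum could hide. An algorithm must search these places.
It must also recognize flat parts, of unknown position and shape, without
searching them.

\pargr{Our Results.}
Let
\[
\Phi(k,\eps)=\min\bigl\{k/\sqrt{\eps},\ (k/\eps)^{2/3}\bigr\},
\]
and let $\Ot$ hide a fixed power of $\log(1/\eps)$. We find the point of a
surface nearest to any closed set with $\Ot(\Phi(\OPT,\eps))$ samples, provided
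that the minimum distance exceeds $\eps$ (Theorem~\ref{upper}). For every
$1\le k\le\eps^{-2}$, there are instances with $\OPT=O(k)$ on which
$\Omega(\Phi(k,\eps))$ samples are necessary (Theorem~\ref{lower}). In
particular, the best possible ratio to $\OPT$ is $\eps^{-1/2}$ up to logarithmic
factors. Both bounds carry over to the farthest point.

For curves we sharpen the main theorem of \cite{BD} when the curve passes close
to the query point (Theorem~\ref{curve}). The same algorithm closes the gap left
in \cite{BD} for relative error (Theorem~\ref{relative}).

\pargr{Related Work.}
The ellipse bound is due to G\"unther and Wong \cite{GW}. For real-valued
functions on an interval, Piyavskii's algorithm \cite{Piy} is within a constant
factor of $\OPT$ \cite{HJL}. For real-valued functions of several variables,
Bachoc, Cesari, and Gerchinovitz \cite{BCG} describe the cost of certified
optimization by an integral, and Zhao \cite{Zhao} removes a logarithm from their
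lower bound. These lower bounds need the slope of the function to stay below the
known Lipschitz bound, at least near the optimum. Flat pieces and creases
violate this condition. Baran's thesis \cite{Baran} reports that good adaptive
algorithms are impossible for optimization over higher-dimensional domains, so
we claim no novelty for the existence of a large gap. The role of
Theorem~\ref{lower} is to show that our upper bound has the right form for every
$\OPT$. We know of no earlier upper bound of this kind for surfaces.

Several of our tools adapt classical ones. Identity~(\ref{same}) below is the
computation in the usual proof of Kirszbraun's theorem \cite{Kir}. The convex
sets on which a Lipschitz map is an exact isometry are studied by Ciosmak
\cite{Cio}. Our approximate versions are modeled on Macbeath regions \cite{Mac},
which are widely used in convex approximation \cite{AAFM}. The Frame Lemma uses
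Minty's change of variables \cite{Min}, and our affine minorants come from the
lifting used for power diagrams \cite{Aur}.

\section{Problem Statement}

The norm $\|\cdot\|$ is Euclidean. A \emph{surface} is a map
$C\colon[0,1]^2\to\R^d$ with $\|C(x)-C(x')\|\le\|x-x'\|$. A \emph{sample} is one
evaluation of $C$. We are also given a nonempty closed \emph{target}
$S\subseteq\R^d$, to which we can compute distances. A single query point is the
basic example. Put $f(x)=\dist(C(x),S)$ and $\dmin=\min f$.

\pargr{Problem Nearest-Point-On-Surface.}
{\it Given $C$, $S$, and $0<\eps<1/2$, find $x$ with $f(x)\le\dmin+\eps$.}

\begin{definition}
A finite nonempty set $P$ of parameters is a \emph{proof set} if every surface
that agrees with $C$ on $P$ stays at distance at least $\min_Pf-\eps$ from $S$.
The least size of a proof set is $\OPT$.
\end{definition}

The samples of a correct deterministic algorithm, together with its output, form
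a proof set. As in \cite{BD}, we assume $\eps<\dmin$. This cannot be dropped:
with the origin as target, the real-valued maps $\min\{2\eps,\|x-z\|\}$ have
$\OPT=1$, yet locating $z$ takes $\Omega(\eps^{-2})$ samples. No implicit
constant in this paper depends on $C$, $S$, or $d$.

\section{Nearest-Point-On-Surface: Algorithm and Analysis}

\subsection{Main Idea}

Extend $C$ to the plane by repeated reflection in the sides of the square. The
extension is $1$-Lipschitz, costs one sample to evaluate, and has an image of
diameter at most $\sqrt2$. On $\R^2\times\R^d$ consider the indefinite form
\[
Q\bigl((x,y),(x',y')\bigr)=\langle x,x'\rangle-\langle y,y'\rangle,
\qquad Q(z)=Q(z,z).
\]
Let $w(x)=(x,C(x))$. The \emph{slack} between two parameters is
\[
q(x,x')=Q(w(x)-w(x'))=\|x-x'\|^2-\|C(x)-C(x')\|^2\ge0 .
\]
Extend $C$ and $w$ linearly, and $q$ bilinearly, to finitely supported signed
measures on the plane. Write $[x]$ for the unit mass at $x$, or just $x$ inside
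$C$, $w$, and $q$. If $\nu$ and $\nu'$ have total mass zero, expanding gives
\begin{equation}\label{zero}
q(\nu,\nu')=-2Q(w(\nu),w(\nu')).
\end{equation}
A \emph{mixture} is a finitely supported probability measure $\mu$. Put
$V(\mu)=q(\mu,\mu)/2$. Taking $\nu=\nu'=\mu-\mu'$ in (\ref{zero}) gives
\begin{equation}\label{var}
q(\mu,\mu')=V(\mu)+V(\mu')+Q(w(\mu)-w(\mu')).
\end{equation}
In particular, if $\mu$ and $\mu'$ have the same mean, then
\begin{equation}\label{same}
q(\mu,\mu')+\|C(\mu)-C(\mu')\|^2=V(\mu)+V(\mu').
\end{equation}
This yields our replacement for the ellipse.

\begin{proposition}\label{ball}
If a mixture $\mu$ has mean $x$, then $\|C(x)-C(\mu)\|\le\sqrt{V(\mu)}$.
If $u'v'$ is a subsegment of $uv$ of relative length $t$, then
$q(u',v')\le t\,q(u,v)$.
\end{proposition}
\begin{proof}
The first claim is (\ref{same}) with $\mu'=[x]$. For $\mu=(1-t)[u]+t[v]$, the
same identity gives $(1-t)q(u,x)\le t(1-t)q(u,v)$. Use this once at each end of
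the segment.
\end{proof}

\begin{definition}
A family of mixtures, or of points, is an \emph{$r$-cluster} if
$q(\mu,\mu')\le r^2$ for all members $\mu,\mu'$, including $\mu=\mu'$.
\end{definition}

We use three facts about an $r$-cluster without comment. Convex combinations of
its members may be added to it. If we add any mixtures $\mu$ such that
$\gamma\mu\le\nu$ for some member $\nu$, where $0<\gamma\le1$, we get an
$(r/\gamma)$-cluster. Finally, by (\ref{zero}), any two differences $z,z'$ of its
vectors $w(\mu)$ satisfy $|Q(z,z')|\le r^2$.

At accuracy $\rho$, the algorithm covers the candidate parameters greedily by
nearly isometric parallelograms. To count these, we use a planar graph to place
their centers in about $\OPT$ clusters of scale $\sqrt\rho$. We then show that
the centers in a cluster of scale $D$ behave like a one-dimensional set, so that
there are about $D/\rho$ of them.

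\subsection{Proof Sets}

Fix a proof set of size $k=\OPT$. Let $P$ be its union with its reflected copies
in the eight neighboring squares, so that $P\subseteq[-1,2]^2$ and $|P|\le9k$.
We use Kirszbraun's theorem \cite{Kir}: a $1$-Lipschitz map from a subset of
$\R^2$ to $\R^d$ has a $1$-Lipschitz extension to $\R^2$. It implies that $P$
makes Proposition~\ref{ball} almost tight at every nearly optimal parameter.

\begin{proposition}\label{tripod}
Let $0<\rho\le1/200$, and let $x\in[0,1]^2$ satisfy $f(x)<\dmin-\eps+32\rho$.
There is a mixture $\lambda_x$ with mean $x$, supported on at most three points
of $P$, such that
\[
\|C(x)-C(\lambda_x)\|\ge\sqrt{V(\lambda_x)}-32\rho .
\]
\end{proposition}
\begin{proof}
Since $\dmin>\eps$, moving from $C(x)$ toward $S$ gives a point $y$ with
$\|y-C(x)\|\le32\rho$ and $\dist(y,S)<\dmin-\eps$. No surface that agrees with
$C$ on the proof set passes through $y$. By Kirszbraun's theorem and reflection,
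every $p\in[-1,2]^2$ has some $c\in P$ with $\|C(c)-y\|>\|c-p\|$.

The function $\psi_c(p)=\|C(c)-y\|^2-\|c-p\|^2+\|p-x\|^2$ is affine, with
gradient $2(c-x)$. Let $\psi=\max_{c\in P}\psi_c$. We have
$\psi(p)>\|p-x\|^2$ on $[-1,2]^2$, whereas
$\psi(x)\le32\rho(2\sqrt2+32\rho)<1$. So $\psi$ attains a positive minimum in the
interior of this square. There, zero is a convex combination of at most three
active gradients. Its coefficients define a mixture $\lambda_x$ with mean $x$.
The function $\sum_c\lambda_x(c)\psi_c$ is a positive constant, and its value at
$x$ is $\|C(\lambda_x)-y\|^2-V(\lambda_x)$. The triangle inequality finishes the
proof.
\end{proof}

\subsection{Flat Regions}

For $0<\rho\le1/4$ define
\[
\Sigma_x=\{v\in\R^2: q(x+v,x-v)\le\rho^2\},\qquad K_x=\conv\Sigma_x .
\]
The set $\Sigma_x$ is compact and symmetric. It contains the disk of radius
$\rho/2$ and lies in the unit disk.

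\begin{proposition}\label{flat}
The points of $x+\Sigma_x$ form a $\sqrt2\rho$-cluster. With $O(\log(1/\rho))$
samples one can find $v_1,v_2\in\Sigma_x$ such that
$K_x/192\subseteq\conv\{\pm v_1,\pm v_2\}$.
\end{proposition}
\begin{proof}
For $u,v\in\Sigma_x$, the uniform mixtures on $x\pm u$ and on $x\pm v$ have the
same mean, and each has $V\le\rho^2/4$. So (\ref{same}) gives
$q(x+u,x+v)\le2\rho^2$.

Next we show that $K_x/16\subseteq\Sigma_x$. Let $v\in K_x$ and $p=x+v/2$. For
any $u\in\Sigma_x$, the point $p$ is the mean of a mixture on $x+\Sigma_x$ with
weight at least $1/4$ at each of $x\pm u$. By (\ref{same}),
$q(p,x+u)\le4\rho^2$. Thus $\{p\}\cup(x+\Sigma_x)$ is a $2\rho$-cluster. The
point $x-v/2=\frac13p+\frac23(x-v)$ is the mean of a mixture on this cluster with
weight at least $1/3$ at $p$. Hence $q(p,x-v/2)\le6\rho^2$, and
Proposition~\ref{ball} gives $v/16\in\Sigma_x$.

Start with $v_1=(\rho/2,0)$ and $v_2=(0,\rho/2)$. Test the $O(1)$ vectors
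$t_1v_1+t_2v_2$ with $t\in\frac1{64}\mathbb Z^2$ and $2\le\|t\|_\infty\le4$ for
membership in $\Sigma_x$. If one passes, substitute it for a $v_j$ with
$|t_j|\ge2$, and repeat. Each substitution at least doubles $|\det(v_1,v_2)|$, so
there are $O(\log(1/\rho))$ of them.

Work in the coordinates $t$ of the final basis, and let $B=[-1,1]^2$. Then
$B/2\subseteq\conv\{\pm v_1,\pm v_2\}\subseteq K_x$. If some $u\in K_x$ had
$\|u\|_\infty=96$, then $\Sigma_x\supseteq K_x/16\supseteq u/32+B/64$ would
contain a tested vector. Therefore $K_x\subseteq96B$.
\end{proof}

\subsection{Algorithm Description and Correctness}

Let $G\subseteq[0,1]^2$ be a grid of $O(\eps^{-2})$ points that comes within
$\eps/2$ of every parameter. The algorithm works in phases, one for each value of
$\rho$.

\medskip\noindent\textsc{nearest-on-surface}$(C,S,\eps)$
\begin{enumerate}
\item Set $A\gets G$ and $\rho\gets1/4$.
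\item While some $x\in A$ has no estimate from the current phase:
 \begin{enumerate}
 \item Declare $x$ a \emph{center}, and find $v_1,v_2$ as in
 Proposition~\ref{flat}.
 \item For each $p\in A\cap(x+\conv\{\pm v_1,\pm v_2\})$, take a mixture $\mu$ on
 the four corners with mean $p$, and set $\hat f(p)\gets\dist(C(\mu),S)$.
 \end{enumerate}
\item If $\rho\le\eps/8$, output a point of $A$ minimizing $\hat f$ and stop.
\item Delete from $A$ all $p$ with $\hat f(p)>\min_A\hat f+2\rho$. Halve $\rho$
and return to line 2.
\end{enumerate}

By Propositions~\ref{ball} and~\ref{flat}, $|\hat f-f|\le\rho$. So a minimizer of
$f$ on $G$ is never deleted, and the output has $f\le\min_Gf+2\rho\le\dmin+\eps$.
The additional computation takes a number of arithmetic operations and distance
evaluations polynomial in $d$ and $1/\eps$.

Every phase has $\rho>\eps/16$. At its start, all of $A$ satisfies
\[
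f\le\min_Gf+8\rho<\dmin-\eps+32\rho,
\]
as Proposition~\ref{tripod} requires. There are $O(\log(1/\eps))$ phases, and
each center costs $O(\log(1/\eps))$ samples. It remains to count the centers of
one phase, which we now fix. If $x'$ is chosen after $x$, then
\begin{equation}\label{sep}
x'-x\notin K_x/192 .
\end{equation}
In particular, centers are at least $\rho/384$ apart.

\subsection{Smoothing}

Many centers can have zero mutual slack, for instance along the boundary of a
flat piece. To tell them apart, we replace each center by a mixture that reaches
the boundary of its flat region.

\begin{proposition}\label{smooth}
There are mixtures $\mu_x$, with mean $x$ and $V(\mu_x)\le\rho^2$, with the
following property. If $M$ is a constant and $Y$ is a set of centers whose
mixtures form an $M\rho$-cluster, then $|Y|=O(1)$.
\end{proposition}
\begin{proof}
Choose $u_1,u_2\in\Sigma_x$ maximizing $|\det(u_1,u_2)|$. In this basis
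$\Sigma_x\subseteq[-1,1]^2$. Fix a $1/20$-net of the boundary of that square. On
the ray from the origin through each net point, take the last point $v$ of
$\Sigma_x$. By continuity, $q(x+v,x-v)=\rho^2$. Let $\mu_x$ be uniform on the
$O(1)$ points $x\pm v$, $x\pm u_1$, $x\pm u_2$. Proposition~\ref{flat} gives
$V(\mu_x)\le\rho^2$.

Let $x,x'\in Y$. We can write $x'-x=2\sigma(v+e_1u_1+e_2u_2)$ with one of the
chosen $v$, with $\sigma\ge0$, and with $|e_1|,|e_2|\le1/20$. Put
\[
W(u)=w(x+u)-w(x-u),\quad U=W(v)+e_1W(u_1)+e_2W(u_2),\quad
z=w(\mu_{x'})-w(\mu_x).
\]
We have $Q(W(v))=\rho^2$, and $|Q(W(u),W(u'))|\le2\rho^2$ on $\Sigma_x$. Hence
$Q(U)\ge\rho^2/2$. The mixtures $\mu_x$ and $\mu_{x'}$, together with the support
points of $\mu_x$, form an $O(\rho)$-cluster. Hence $Q(z,U)$ and $Q(z)$ are
$O(\rho^2)$ in absolute value. The $\R^2$-component of $z-\sigma U$ vanishes, so
\[
0\ge Q(z-\sigma U)\ge\sigma^2\rho^2/2-O((1+\sigma)\rho^2).
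\]
Thus $\sigma=O(1)$, and $Y-x\subseteq O(1)K_x$ for every $x\in Y$.

It follows that $B=\conv(Y-Y)$ lies in $O(1)K_x$ for every $x\in Y$. By
(\ref{sep}), the sets $x+\gamma B$ with $x\in Y$ are disjoint for some constant
$\gamma\in(0,1)$. They lie in a translate of $2B$. Comparing volumes in the span
of $B$ gives $|Y|=O(1)$.
\end{proof}

\subsection{Frame Lemma}

A cluster can be large in the parameter plane. We next find coordinates in which
it is small. A \emph{frame} is a linear map $\xi\colon\R^2\times\R^d\to\R^2$ with
$Q(z)\le\|\xi z\|^2$ for all $z$. The \emph{image} of a mixture $\mu$ is
$\xi w(\mu)$. By (\ref{var}), mixtures with $V=O(r^2)$ whose images are within
$O(r)$ of each other form an $O(r)$-cluster.

\begin{framelem}
Every finite $D$-cluster has a frame in which its images have diameter at most
$4D$.
\end{framelem}
\begin{proof}
Let $Z$ be the set of differences of the vectors $w(\mu)$. Add to $Z$ a basis of
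$\R^2\times\{0\}$ so short that $|Q(z,z')|\le D^2$ still holds on $Z$. Choose
$e_1,e_2\in Z$ whose $\R^2$-components span the largest area. For any $z$, let
$e=t_1e_1+t_2e_2$ have the same $\R^2$-component as $z$, and put
$b_j=Q(e_j,2z-e)$. Both $t$ and $b$ are linear in $z$. Since $Q(z-e)\le0$,
\[
Q(z)\le Q(e,2z-e)=\langle t,b\rangle\le\bigl\|\tfrac12(Dt+b/D)\bigr\|^2 .
\]
So $\xi z=\frac12(Dt+b/D)$ is a frame. For $z\in Z$, maximality gives
$|t_j|\le1$, and then $|b_j|\le4D^2$. Thus $\|\xi z\|\le4D$.
\end{proof}

A grid in such a frame cuts a $D$-cluster into $(D/r)^2$ parts of scale $r$. If
the members can first be moved to a circle, then $D/r$ parts suffice.

\begin{splitlem}
Let $0<r\le D$, and consider mixtures whose images in some frame have diameter
$O(D)$. Suppose that each such $\mu$ has a \emph{partner} mixture $\mu'$ for
which $\{\mu,\mu'\}$ is an $O(r)$-cluster and the two images are $\Omega(D)$
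apart. Then the family splits into $O(D/r)$ $O(r)$-clusters.
\end{splitlem}
\begin{proof}
Let partners be at least $\gamma D$ apart. Cover the images by $O(1)$ disks of
radius $\gamma D/4$. If the image of $\mu$ lies in one of them, then for some
$0\le\theta\le1/2$ the image of $\nu=(1-\theta)\mu+\theta\mu'$ lies on its
boundary. Also $V(\nu)=O(r^2)$. Cut the circles into arcs of length at most $r$.
The mixtures $\nu$ on one arc form an $O(r)$-cluster. So do the corresponding
$\mu$, because $\mu\le2\nu$.
\end{proof}

\subsection{Centers in One Cluster}

Because centers are $\Omega(\rho)$ apart, we may assume $\rho\le1/200$, and we
may ignore the $O(k)$ centers within distance $\rho$ of $P$. Sort the others into
$O(\log(1/\rho))$ classes by the condition
\[
R\le\max\bigl\{\rho,\sqrt{V(\lambda_x)}\bigr\}<2R,
\qquad R\in\{\rho,2\rho,4\rho,\dots\}.
\]
From now on, all centers belong to one fixed class. They satisfy
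\begin{equation}\label{tight}
q(x,\lambda_x)=O(\rho)\sum_c\lambda_x(c)\|c-x\|,
\qquad q(\mu_x,\lambda_x)=O(\rho R).
\end{equation}
Indeed, let $h=\|C(x)-C(\lambda_x)\|$. By (\ref{same}) and
Proposition~\ref{tripod}, $q(x,\lambda_x)\le(h+32\rho)^2-h^2$, and both $h$ and
$\rho$ are at most the sum in (\ref{tight}). Likewise
$\|C(\mu_x)-C(\lambda_x)\|\ge\sqrt{V(\lambda_x)}-33\rho$, so (\ref{same}) gives
$q(\mu_x,\lambda_x)\le\rho^2+66\rho\sqrt{V(\lambda_x)}$.

Call a set of centers a \emph{$D$-group} if its mixtures $\mu_x$ form a
$D$-cluster. We consider only $\rho\le D=O(1)$.

\begin{proposition}\label{small}
If $D=O(R)$, then a $D$-group has $\Ot(D/\rho)$ centers.
\end{proposition}
\begin{proof}
Let $M$ be a large constant. Proposition~\ref{smooth} handles $D\le M\rho$.
Otherwise $R/\rho$ is large, and $V(\lambda_x)\ge R^2$. Apply the Frame Lemma to
the group, and fix one of its centers $x$. Two of the support points $c,c'$ of
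$\lambda_x$ satisfy $\lambda_x(c)\lambda_x(c')q(c,c')\ge R^2/3$. Put
$z_c=\lambda_x(c)(w(c)-w(\mu_x))$, and define $z_{c'}$ likewise. By (\ref{var})
and (\ref{zero}),
\[
Q(z_c),\,Q(z_{c'})\ge-\rho^2,\qquad
-2Q(z_c,z_{c'})\ge R^2/3-q(\mu_x,\lambda_x).
\]
For large $M$, (\ref{tight}) now gives
$\|\xi(z_c-z_{c'})\|^2\ge Q(z_c-z_{c'})\ge R^2/4$. So we may assume
$\|\xi z_c\|\ge R/4$.

Let $\theta=\min\{1,D/R\}$, and give $\mu_x$ the partner
$\mu_x+\theta\lambda_x(c)([c]-\mu_x)$. The two images are at least
$\theta R/4=\Omega(D)$ apart. By (\ref{tight}), the pair is an
$O(\sqrt{\rho D})$-cluster. The Splitting Lemma cuts the group into $O(D/D')$
$D'$-groups, where $D'=\Theta(\sqrt{\rho D})$.

These constants do not depend on $M$, so we can arrange
$D'/\rho\le(D/\rho)^{3/4}$. After $O(\log\log(1/\rho))$ repetitions the scale is
at most $M\rho$. Each repetition loses a constant factor, and the total loss is
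$\log^{O(1)}(1/\rho)$.
\end{proof}

Now let $D\ge R$. For each center $x$, fix an \emph{anchor} $o(x)\in P$ with
$\lambda_x(o(x))\ge1/3$. By (\ref{tight}), $\{\mu_x,[o(x)]\}$ is an
$O(R)$-cluster. Call $x$ \emph{hinged} if some center $x^*$ with the same anchor
has $q(\mu_x,\mu_{x^*})>D^2$.

\begin{proposition}\label{large}
Let $D\ge R$. A $D$-group has $\Ot(D/\rho)$ centers if either
\emph{(a)} they all have the same anchor, or \emph{(b)} they are all hinged.
\end{proposition}
\begin{proof}
By Proposition~\ref{small}, it suffices to split the group into $\Ot(D/R)$
$O(R)$-groups.

(a) Add the anchor to the cluster and apply the Frame Lemma. The centers whose
images are within $R$ of the image of the anchor form an $O(R)$-group. Those at
distance between $r$ and $2r$, for $r\ge R$, split into $O(r/R)$ such groups, by
the Splitting Lemma with the anchor as partner. Sum over $r=R,2R,\dots,O(D)$.

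(b) Take a frame $\xi$ in which the images lie in a disk of radius $4D$. For a
center $x$, abbreviate $\mu=\mu_x$, $\mu^*=\mu_{x^*}$, and $o=o(x)$, and put
\[
U=w(\mu)-w(o),\qquad U^*=w(\mu^*)-w(o).
\]
The Splitting Lemma, with anchors as partners, handles the centers with
$\|\xi U\|\ge D$. For each other center consider
\[
\nu_x=\tfrac13\mu+(\tfrac23-\theta)[o]+\theta\mu^*,
\qquad w(\nu_x)=w(o)+U/3+\theta U^* .
\]
At $\theta=0$ its image is inside the concentric disk of radius $5D$. Increase
$\theta$ until the image reaches the boundary circle or
$\theta q(\mu,\mu^*)=D^2/3$, whichever comes first. Then $\theta<1/3$, since $x$
is hinged. With $r_x^2=\theta q(\mu,\mu^*)$, we have $V(\nu_x)=O(r_x^2+R^2)$.

Fix one of the $O(\log(1/\rho))$ values $r\in\{R,2R,\dots\}$ with $r\le D$, and
consider the centers with $r\le\max\{r_x,R\}<2r$. Their mixtures $\nu_x$ split
into $O(D/r)$ $O(r)$-clusters. For images on the circle, use arcs of length $r$.
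The other images occur only if $r=\Omega(D)$, and then they need just one
cluster. It remains to split the centers of each such cluster into $O(r/R)$
$O(R)$-groups.

Adding all the corresponding $\mu_x$ and $[o(x)]$ leaves an $O(r)$-cluster. So we
are done if $r\le MR$, where $M$ is a large constant. Otherwise $r_x\ge r$. Apply
the Frame Lemma to the enlarged cluster to get a frame $\xi'$. The formula for
$w(\nu_x)$ shows that $\|\xi'(\theta U^*)\|=O(r)$. We also have
$Q(U),Q(U^*)\ge-\rho^2$ and
\[
-2Q(U,\theta U^*)=\theta\bigl(q(\mu,\mu^*)-q(\mu,o)-q(\mu^*,o)\bigr)
\ge r^2-O(R^2).
\]
For $0<\eta\le1$ it follows that
$\|\xi'(U-\eta\theta U^*)\|^2\ge\eta r^2-O(R^2)$. Taking first $\eta$ small and
then $M$ large, we get
\[
\|\xi'U\|\ge\tfrac12\sqrt\eta\,r-O(\eta r)=\Omega(r).
\]
The Splitting Lemma in the frame $\xi'$, with anchors as partners, gives the
required $O(r/R)$ groups.
\end{proof}

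\subsection{Planarity Lemma}

We now show that a small proof set forces a large cluster. The idea is to join
each point to two samples by segments of small slack. Crossing segments have
starting points of small mutual slack. If no segments cross, Euler's formula
applies.

\begin{planlem}
Let $X$ and $P'$ be finite nonempty subsets of a square of side $s$, and let
$\delta>0$. Suppose that each $x\in X$ is the mean of a mixture $\lambda$ on $P'$
with
\[
q(x,\lambda)<\delta\sum_c\lambda(c)\|c-x\| .
\]
Then $X$ contains an $O(\sqrt{\delta s})$-cluster of
$\Omega\bigl(|X|/(|P'|\Lambda^2)\bigr)$ points, where $\Lambda=\log(2+s/\delta)$.
\end{planlem}
\begin{proof}
Scale the domain, the range, and $\delta$ together so that $s=1/2$. Add to $P'$
the corners of a slightly larger square, of diameter less than $1$. Give each
corner a tiny positive weight in every $\lambda$, keeping the mean. The
hypothesis now survives small moves of the points of $X$, and small moves change
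slacks by less than $\delta$. So we may assume that no point of $X$ lies in $P'$
or on a line through two other points of $X\cup P'$. After discarding at most
half of $X$ and possibly swapping the axes, we may also assume that
$\sum\lambda(c)|c_1-x_1|\ge\frac12\sum\lambda(c)\|c-x\|$ for every $x$.

\emph{Legs.}
A \emph{minorant at $x$} is an affine function $\ell$ with $\ell(x)\ge0$ and
$\ell(c)\le q(x,c)$ for all $c\in P'$. It \emph{touches} $c$ if equality holds.
Let $b(x)$ minimize $q(x,c)/(c_1-x_1)$ over the $c\in P'$ with $c_1>x_1$, and let
$g$ be the minimum. These $c$ contribute half of $\sum\lambda(c)|c_1-x_1|$, so
$g\le4\delta$. Then $p\mapsto g(p_1-x_1)$ is a minorant at $x$ that touches
$b(x)$. Define $a(x)$ and its minorant in the same way on the left. The segments
from $x$ to $a(x)$ and $b(x)$ are the \emph{legs} of $x$. Each has slack at most
$4\delta$.

\emph{Crossings.}
Let $\ell,\ell'$ be any minorants at $x,x'$, touching $c,c'$. Suppose that the
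segments $xc$ and $x'c'$ cross at an interior point
$p=\alpha x+\beta c=\alpha'x'+\beta'c'$, where $\alpha+\beta=\alpha'+\beta'=1$.
By (\ref{same}),
\[
\alpha\alpha'q(x,x')+\alpha\beta'q(x,c')+\alpha'\beta q(x',c)
\le\alpha\beta\ell(c)+\alpha'\beta'\ell'(c').
\]
Evaluating the minorants at $p$ gives
$\beta\ell(c)\le\alpha'\ell(x')+\beta'q(x,c')$ and
$\beta'\ell'(c')\le\alpha\ell'(x)+\beta\ell'(c)$. Substituting, we obtain
\begin{equation}\label{cross}
q(x,x')+\frac\beta\alpha\bigl(q(x',c)-\ell'(c)\bigr)\le\ell(x')+\ell'(x).
\end{equation}
Both terms on the left are nonnegative. For a leg $xc$, put
\[
N(x,c)=\{u\in X:\ \|u-x\|\le4\|c-x\|,\ \ q(u,x)\le20\delta,\ \
q(u,c)\le20\delta\}.
\]
Suppose that two legs cross as above, named so that $\|p-x'\|\le\|p-x\|$. Then
$\|x-x'\|\le2\beta\|c-x\|$, so the right side of (\ref{cross}) is at most
$16\beta\delta$. Since $\ell'(c)\le4\delta$, we conclude that $x'\in N(x,c)$.

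\emph{Clusters.}
Let $u$ and $u'$ each have slack $O(\delta)$ to two points $a$ and $b$. Then
$q(u,u')=O(\delta)$ in both of the following cases.
\begin{enumerate}
\item[(i)] $u'-u=t(b-a)+e$, with $|t|=O(1)$ and $\|e\|=O(\sqrt\delta)$. Indeed,
for $\nu=[u']-[u]-t([b]-[a])$, identity (\ref{zero}) gives
\[
-2\|e\|^2\le q(\nu,\nu)\le-2q(u,u')+O(\delta).
\]
\item[(ii)] $q(a,b)=O(\delta)$ and $u'-a=\tau(u-a)+t(b-a)$, with
$1/2\le\tau\le2$ and $|t|=O(1)$. Indeed, for
$\nu=[u']-[a]-\tau([u]-[a])-t([b]-[a])$, identity (\ref{zero}) gives
\[
0\le q(\nu,\nu)\le-2\tau q(u,u')+O(\delta).
\]
\end{enumerate}
Hence $N(x,c)$ is a union of $O(\Lambda)$ $O(\sqrt\delta)$-clusters. Use (i) for
the points within $\sqrt\delta$ of the line $xc$, and use (ii) for each dyadic
range of larger distances on each side.

The \emph{height} of $x$ is its vertical distance from the segment $a(x)b(x)$.
Call $x$ \emph{low} if its height is at most $\sqrt\delta$. By (i), the low points
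with a given pair $(a(x),b(x))$ form an $O(\sqrt\delta)$-cluster. Let $T$ be the
largest size of any of the clusters just described.

Draw an arc from $x$ to every other point of $N(x,a(x))\cup N(x,b(x))$. If $x$ is
low, also draw arcs to the other low points with the same pair. Outdegrees are
$O(T\Lambda)$, so there is an independent set $X_0$ of size
$\Omega(|X|/(T\Lambda))$. It remains to show that $|X_0|=O(|P'|\Lambda)$.

\emph{Counting.}
No two legs of points of $X_0$ cross. So the paths $a(x)\,x\,b(x)$ are the edges
of a loopless plane multigraph on $P'$. Paths with the same ends are ordered from
bottom to top. A \emph{bundle} is a maximal run of such paths with no point of
$P'$ between them. If we keep one path from each bundle, any two parallel edges
enclose a vertex. By Euler's formula there are therefore $O(|P'|)$ bundles.

A bundle with ends $a,b$ has at most one low point. We claim that, for each $h$,
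it has at most two points with heights in $[h,2h]$ on a given side of $ab$. This
gives $O(\Lambda)$ points per bundle and finishes the proof.

Suppose that $x^-,x,x^+$ are three such points, in order of height. Let $\ell_0$
be affine with $\ell_0(a)=\ell_0(b)=0$ and $\ell_0(x)=1$. Take the largest
$\tau\ge0$ for which $\tau\ell_0$ is a minorant at $x$. Averaging over $\lambda$
shows that $\tau\le q(x,\lambda)\le\delta$. This minorant touches some $c$ with
$\ell_0(c)>0$. The region between the paths of $x^-$ and $x^+$ contains $x$ and
has no point of $P'$ other than $a$ and $b$. So the segment $xc$ crosses a leg of
some $x'\in\{x^-,x^+\}$. By (\ref{cross}), $q(x,x')\le2\delta+4\delta$. Moreover
$q(x,a),q(x,b)\le4\delta$, and
\[
\|x-x'\|\le\|a-b\|+h\le3\max\{\|a-x'\|,\|b-x'\|\}.
\]
Thus $x\in N(x',a)\cup N(x',b)$, contrary to the independence of $X_0$.
\end{proof}

When $k$ is large, it is better to apply this lemma in small squares.

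\begin{proposition}\label{local}
Let $s\in[\rho,1]$ be a power of $1/2$. Put $n_1=k$, and put
$n_s=k+\rho^{-1/2}s^{-3/2}$ for $s<1$. Every set $X$ of centers contains an
$O(\sqrt{\rho s})$-group $Y$ with $|X|=\Ot(n_s|Y|)$.
\end{proposition}
\begin{proof}
By (\ref{var}) and Proposition~\ref{ball},
$q(\mu_x,\mu_{x'})\le q(x,x')+4\rho\|x-x'\|+2\rho^2$. So it suffices to find an
$O(\sqrt{\rho s})$-cluster of centers of diameter $O(s)$. For $s=1$, use
(\ref{tight}) and the Planarity Lemma with $P'=P$ and $\delta=\Theta(\rho)$.

For $s<1$, tile the unit square by squares $H$ of side $s$. Let $3H$ and $5H$ be
their concentric dilates. Let $P_H$ consist of $P\cap5H$ and $O(\sqrt{s/\rho})$
points along the boundary of $3H$, including its corners, at spacing at most
$\sqrt{\rho s}$. Then $\sum_H|P_H|=O(n_s)$. We check the hypothesis of the
Planarity Lemma for $X\cap H$ and $P_H$, again with $\delta=\Theta(\rho)$. The
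tile that maximizes $|X\cap H|/|P_H|$ then supplies $Y$.

Let $x\in X\cap H$, and let $c\notin5H$ be a support point of $\lambda_x$. The
segment $xc$ leaves $3H$ at a point $p$ that is at least $s$ from both ends. This
$p$ is a convex combination of boundary points $p'\in P_H$ with
$\|p'-p\|\le\sqrt{\rho s}$. Applying $\sqrt{t^2+u}\le t+u/(2t)$ to both terms
gives $\|x-p'\|+\|p'-c\|\le\|x-c\|+\rho$. Hence
\[
\|x-p'\|-\|C(x)-C(p')\|\le\rho+\|x-c\|-\|C(x)-C(c)\|
\le\rho+\frac{q(x,c)}{\|x-c\|}.
\]
Since $\|x-p'\|\le3s$, the slack $q(x,p')$ is at most $6s$ times this quantity.

Replace the mass $\lambda_x(c)$ at $c$ by a mass $\lambda_x(c)\|c-x\|/\|p-x\|$,
spread over the points $p'$ with mean $p$. This preserves the balance
$\sum\lambda_x(c)(c-x)=0$ and does not decrease $\sum\lambda_x(c)\|c-x\|$. The new
mass contributes at most $6\lambda_x(c)(\rho\|c-x\|+q(x,c))$ to the slack from
$x$. Do this for every such $c$ and normalize. The hypothesis then follows from
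(\ref{tight}).
\end{proof}

\subsection{Analysis Conclusion}

\begin{theorem}\label{upper}
For every surface $C$, every closed target $S$, and every
$0<\eps<\min\{\dmin,1/2\}$, the algorithm \textsc{nearest-on-surface} uses
$\Ot(\Phi(\OPT,\eps))$ samples.
\end{theorem}
\begin{proof}
It suffices to bound the centers of one class in one phase by
$\Ot(\Phi(k,\rho))$. Take $s$ as in Proposition~\ref{local}, and let
$D=\Theta(\sqrt{\rho s})$, with $D\ge\rho$, be the scale of the groups it
provides.

If $D<R$, Propositions~\ref{small} and~\ref{local} bound the number of centers by
$\Ot(n_sD/\rho)$. If $D\ge R$, Propositions~\ref{large}(b) and~\ref{local} give
this bound for the hinged centers. The unhinged centers with a given anchor form
a $D$-group by definition, so Proposition~\ref{large}(a) bounds their total by
$\Ot(kD/\rho)$. In either case there are $\Ot(n_s\sqrt{s/\rho})$ centers.

The choice $s=1$ gives $\Ot(k/\sqrt\rho)$, which suffices for $k\le\rho^{-1/2}$.
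For $\rho^{-1/2}\le k\le\rho^{-2}$, choose $s$ within a factor of two of
$(k^2\rho)^{-1/3}$. Then
\[
n_s\sqrt{s/\rho}\le k\sqrt{s/\rho}+\frac1{\rho s}=O\bigl((k/\rho)^{2/3}\bigr).
\]
For larger $k$, use the fact that there are only $O(\rho^{-2})$ centers.
\end{proof}

\section{Lower Bound}

\begin{theorem}\label{lower}
Let $d\ge1$, $0<\eps<1/2$, and $1\le k\le\eps^{-2}$, and let the target be the
origin. Any algorithm that is correct with probability at least $2/3$ needs
$\Omega(\Phi(k,\eps))$ samples on some surface with $\dmin=1$ and $\OPT=O(k)$.
\end{theorem}
\begin{proof}
If $k\le\eps^{-1/2}$, put $n=1$ and $L=k\sqrt\eps/2$. Otherwise put
$n=\lceil(k^2\eps)^{1/3}\rceil$ and $L=1$. Let $s=1/(2n)$, and take the $n$
creases $Z=[0,L]\times\{s,3s,\dots,1-s\}$. Since $n=O(1/\eps)$, the set $Z$
contains $\Omega(nL/\eps)=\Omega(\Phi(k,\eps))$ points that are pairwise at least
$5\eps$ apart. For each such point $z$, let $C_z=(F_z,0,\dots,0)$, where
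\[
F_z(x)=1+\min\bigl\{\|x-z\|,\ \max\{2\eps,\dist(x,Z)\}\bigr\}.
\]
This is a surface with $\dmin=1$, and its valid outputs lie within $\eps$ of $z$.
Outside the disk of radius $2\eps$ about $z$, we have
$F_z=1+\max\{2\eps,\dist(\cdot,Z)\}$, which does not depend on $z$. These disks
are disjoint. So for a uniformly random $z$ the algorithm faces unordered search,
which takes $\Omega(\Phi(k,\eps))$ samples.

To bound $\OPT$, we take $z$ and $O(k)$ further samples such that every parameter
$p$ has a sample $c$ with $F_z(c)-\|c-p\|\ge1-\eps$. Note that
$F_z\ge1+\dist(\cdot,Z)$. Sample each segment $[0,L]\times\{2js\}$, for
$0\le j\le n$, at its ends and at spacing at most $\sqrt{\eps s}$. This takes
$O(n+nL/\sqrt{\eps s})=O(k)$ samples, each of value at least $1+s$. Every $p$ with
$p_1\le L$ is within $\sqrt{s^2+\eps s}\le s+\eps$ of one of them.

It remains to treat $p_1>L$ when $n=1$ and $L\le1/2$. The points $(L,0)$, $(L,1)$,
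and $(L+\frac12,\frac12)$ have value at least $3/2$. The disks of radius $1/2$
about them cover every such $p$ within $0.7$ of $(L,\frac12)$. All other such $p$
are more than $0.7$ from $Z$. They are served by a grid of $O(1)$ samples that
comes within $0.3$ of every parameter.
\end{proof}

\section{Farthest-Point-On-Surface}

To find the point farthest from the origin, take
$S=\{y:\|y\|\ge\|C(0)\|+3\}$. Any surface $C'$ that shares a sample with $C$ stays
within $2\sqrt2<3$ of $C(0)$, so $\dist(C'(x),S)=\|C(0)\|+3-\|C'(x)\|$. The two
problems thus have the same solutions and the same proof sets. Here $\dmin>1$, so
Theorem~\ref{upper} applies with no further hypothesis. The proof of
Theorem~\ref{lower}, with $4-F_z$ in place of $F_z$, gives the lower bound
$\Omega(\Phi(k,\eps))$.

\section{Curves and Relative Error}

Now let $C\colon[0,1]\to\R^d$ be $1$-Lipschitz, and let $f=\|C\|$, with
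$\dmin>0$. Proof sets are defined as before. For an interval $I=[u,v]$, let
$\cp(I)$ be the distance from the origin to the ellipse
\[
\{y:\|y-C(u)\|+\|y-C(v)\|\le v-u\}.
\]
We take the following facts from \cite{BD}. The value $\cp(I)$ is a lower bound
for $f$ on $I$, and it does not increase when $I$ grows. If $P$ is a proof set
containing $0$ and $1$, then each \emph{cell} of $P$, meaning a closed interval
between consecutive points, has $\cp\ge\min_Pf-\eps$. We also use their main
lemma.

\begin{ellem}[\cite{BD}]
Let $x_1\le x_2\le x_3\le x_4$ and $0<a<r$. If $\cp([x_1,x_2])\le r$,
$\cp([x_3,x_4])\le r$, and $f(x_2)\ge r+a$, then $\cp([x_1,x_4])\le r-a$.
\end{ellem}

Bisection can spend $\log(1/\dmin)$ steps just to reach the scale $\dmin$. We
skip these steps by starting with Piyavskii's rule \cite{Piy}. Throughout,
$\hat d$ is the least value of $f$ sampled so far, and
$g(u,v)=\frac12(f(u)+f(v)-(v-u))$ is the usual lower bound for $f$ on $[u,v]$.

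\medskip\noindent\textsc{nearest-on-curve}$(C,\eps)$
\begin{enumerate}
\item Sample $0$ and $1$. While two consecutive samples $u<v$ have
$g(u,v)<\hat d/2$, sample $u+f(u)-g(u,v)$.
\item For all consecutive samples $u<v$ with $g(u,v)<\hat d$, put the
\emph{window} $[u+f(u)-\hat d,\ v-f(v)+\hat d]$ in a queue. Then sample the ends
of all windows.
\item Let $I$ be the queued interval with least $\cp(I)$. If there is none, or if
$\cp(I)\ge\hat d-\eps$, output the best sample. Otherwise sample the midpoint of
$I$, replace $I$ by its halves, and repeat this line.
\end{enumerate}

Outside the windows $f\ge\hat d$, so the output is correct.

\begin{proposition}\label{windows}
Suppose that $[0,1]$ is divided into at most $k$ cells, each with $\cp>0$. Then
lines 1 and 2 take $O(k)$ samples, and every window has length at most $2\dmin$.
\end{proposition}
\begin{proof}
When line 1 splits $[u,v]$ at $x$, both children have
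$g=\frac12(g(u,v)+f(x))$. So if $g(u,v)\ge0$, its children are never split. Also,
an interval inside a cell has $g>0$, because its ellipse misses the origin.

Mark the split if no cell containing $x$ contains an earlier sample. At most $k$
splits are marked. In an unmarked split, $x$ shares a cell with $u$ or $v$. Then
both children have $g>0$, and no grandchild is split. The binary tree of splits
has at most $2k+1$ topmost unmarked nodes, each with at most three splits in its
subtree. So there are $O(k)$ splits.

When line 1 ends, $\hat d/2\le\min g\le\dmin$. A window has length
$2(\hat d-g(u,v))\le\hat d\le2\dmin$.
\end{proof}

\begin{theorem}\label{curve}
If $\eps<\dmin$, then \textsc{nearest-on-curve} uses
$O\bigl(\OPT\log(2+\min\{\dmin,1/\OPT\}/\eps)\bigr)$ samples.
\end{theorem}
\begin{proof}
Add $0$ and $1$ to a smallest proof set, and let $k$ be the resulting size. Its
cells have $\cp\ge\dmin-\eps>0$, so Proposition~\ref{windows} applies.

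Let $I$ be bisected in line 3. Then $\cp(I)<\hat d-\eps$, which forces
$|I|>2\eps$. Also $\cp(I)\le\dmin$, since either $\hat d=\dmin$ or some queued
interval contains a minimizer. Comparing $\hat d$ with $\dmin+\eps/2$, we see that
either $\cp(I)\le\dmin-\eps/2$, or both ends of $I$ have $f\ge\dmin+\eps/2$.

Consider bisected intervals with disjoint interiors. The hull of any two has
$\cp\le\dmin-\eps/2$, by monotonicity or by the Ellipse Lemma with $r=\dmin$ and
$a=\eps/2$. Since $f\ge\dmin$ everywhere, a second application shows that the hull
of any four has $\cp\le\dmin-\eps$. A third, with small $a>0$, shows that the hull
of any eight has $\cp<\dmin-\eps$. So at most seven lie in one cell. At most $k$
lie in no cell, and hence there are at most $8k$ in all.

The bisected intervals with length in $(t,2t]$ have disjoint interiors, so there
are at most $\min\{8k,1/t\}$ of them. Sum over $t=\eps,2\eps,4\eps,\dots$ up to
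$2\dmin$.
\end{proof}

For relative error we want $f(x)\le(1+\eps)\dmin$, and a proof set $P$ must certify
the lower bound $\min_Pf/(1+\eps)$. Change the test in line 3 to
$\cp(I)\ge\hat d/(1+\eps)$.

\begin{theorem}\label{relative}
If $\dmin>0$, the modified algorithm solves the relative-error problem with
$O(\OPT\log(2+1/\eps))$ samples.
\end{theorem}
\begin{proof}
Correctness is as before. Let $\eps'=\eps\dmin/(1+\eps)<\dmin$. The cells of a
relative-error proof set have $\cp\ge\dmin-\eps'$. Every bisected interval has
$\cp(I)<\hat d/(1+\eps)\le\hat d-\eps'$. So the proof of Theorem~\ref{curve}
applies with $\eps'$ in place of $\eps$, and $\dmin/\eps'=1+1/\eps$.
\end{proof}

Baran and Demaine prove that, for $0<\eps<1$ and every $k$, some instance with
$\OPT=O(k)$ needs $\Omega(k\log(1/\eps))$ samples. Their upper bound is
$O(\OPT\log(2+(1+\eps^{-1})/(m\,\OPT)))$, where $m$ is the optimal distance.
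Theorem~\ref{relative} removes the dependence on $m$ and is optimal. For the
farthest point their bound is already optimal. There, the ellipse of each cell
lies in a ball of radius $(1+\eps)m$. So each cell has length at most $4m$, and
$m\,\OPT=\Omega(1)$.

\section{Conclusion}

The adaptive complexity of the nearest and farthest point on a Lipschitz surface
is $\min\{\OPT/\sqrt\eps,(\OPT/\eps)^{2/3}\}$ up to a polylogarithmic factor. For
curves with relative error it is $\Theta(\OPT\log(2+1/\eps))$. We have not
determined whether any logarithmic factor is needed for surfaces. Parameter
domains of dimension three or more also remain open, because our analysis relies
on planarity.

\end{document}
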